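\documentclass[12pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SH}{\operatorname{SH}_m}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[Complex Hessian flows by time discretization]
{The Cauchy--Dirichlet Problem for Complex Hessian Flows: Time Discretization and Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sun's theorem on the existence, uniqueness and regularity of pluripotential solutions to complex Hessian flows. The domain is strictly $m$-pseudoconvex, the background metric is Hermitian, the density lies in $L^p$ with $p>n/m$, and the initial datum is merely bounded. We construct the solution by the implicit Euler scheme, applied directly to these data. One estimate on second differences in time gives both convergence and regularity. No smooth parabolic theory, balayage or obstacle problem is needed.

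Uniqueness follows from the monotonicity of a Monge--Amp\`ere energy attached to the difference of a supersolution and a subsolution. The resulting comparison principle does not require semi-concavity in time.
\end{abstract}

\maketitle

\section{Introduction}

Weak solutions of the complex Monge--Amp\`ere equation go back to Bedford--Taylor \cite{BT76}, and Ko\l odziej \cite{Ko98} proved their continuity for $L^p$ densities. Guedj--Lu--Zeriahi \cite{GLZ21} built a parabolic version of this theory, in which the solution is obtained as an envelope of subsolutions.

For complex Hessian equations the elliptic theory is due to B\l ocki \cite{Bl05} and Dinew--Ko\l odziej \cite{DK14} in the flat case, and to Gu--Nguyen \cite{GN18}, Collins--Picard \cite{CP22} and Ko\l odziej--Nguyen \cite{KN26} for a Hermitian background. Sun \cite{Sun26} recently solved the pluripotential Cauchy--Dirichlet problem for the corresponding flow. Our purpose is to deduce this result directly from the elliptic theory.

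Let $1\le m\le n$ and let $\Omega\Subset\mathbb C^n$ be a smoothly bounded domain with a Hermitian metric $\omega$, smooth up to the boundary. We assume that $\Omega$ is strictly $m$-pseudoconvex, that is, it has a smooth defining function which is strictly $(\omega,m)$-subharmonic on $\Ob$. We write $\SH(\Omega)$ for the cone of $(\omega,m)$-subharmonic functions, $dV$ for Lebesgue measure, and
\[
H(u):=(dd^cu)^m\wedge\omega^{n-m}.
\]
For $0<T\le+\infty$, set $\Omega_T:=(0,T)\times\Omega$ and $\partial_0\Omega_T:=([0,T)\times\partial\Omega)\cup(\{0\}\times\Ob)$. The flow is
\begin{equation}\label{eq:flow}
dt\wedge H(u)=e^{\partial_tu+\psi(t,z)}g(z)\,dt\wedge dV\qquad\text{in }\Omega_T.
\end{equation}

\begin{assumption}[Pluripotential data]\label{ass}
For every $S<T$ there is a constant $L=L(S)$ such that the following hold.
\begin{enumerate}[(1)]
\item The function $h:\partial_0\Omega_T\to\mathbb R$ is continuous on $[0,T)\times\partial\Omega$, and $t^2\partial_t^2h\le L$ on $(0,S]\times\partial\Omega$, in the sense that $h+L\log t$ is concave in $t$. The initial datum $h_0:=h(0,\cdot)$ lies in $\SH(\Omega)\cap L^\infty(\Omega)$, and $h_0(z)\to h(0,\zeta)$ as $z\to\zeta\in\partial\Omega$.
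\item The function $\psi$ is continuous on $[0,T)\times\Omega$. On $[0,S]\times\Omega$ we have $|\psi|\le L$, $\psi$ is $L$-Lipschitz in $t$, and $\psi+Lt^2/2$ is convex in $t$.
\item $g\in L^p(\Omega)$ for some $p>n/m$, and $g>0$ almost everywhere.
\end{enumerate}
\end{assumption}

These are the hypotheses of \cite{Sun26}, except for a bound on $t|\partial_th|$ that we do not need.

A \emph{parabolic $m$-potential} is a function $u$ on $\Omega_T$ whose slices $u_t:=u(t,\cdot)$ lie in $\SH(\Omega)$, and which is Lipschitz in $t$ on compact subintervals of $(0,T)$, uniformly in $z\in\Omega$. A locally bounded parabolic $m$-potential is a \emph{subsolution}, \emph{supersolution} or \emph{solution} if \eqref{eq:flow} holds with $\ge$, $\le$ or $=$ in the sense of measures. We say that $u$ \emph{attains the data $h$} if it is bounded on $\Omega_S$ for every $S<T$ and
\begin{align}
\lim_{\Omega_T\ni(t,z)\to(s,\zeta)}u(t,z)&=h(s,\zeta)\quad\text{for all }(s,\zeta)\in[0,T)\times\partial\Omega,\label{eq:lateral}\\
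\lim_{t\to0^+}u_t&=h_0\quad\text{in }L^1(\Omega).\label{eq:initial}
\end{align}
Finally, $\mathcal S_h$ denotes the set of subsolutions $\Phi$ whose upper limit at each point of $\partial_0\Omega_T$ is at most the value of $h$ there. The following is the main pluripotential theorem of Sun \cite[Theorem 1.3]{Sun26}.

\begin{theorem}[Global pluripotential solutions]\label{thm:main}
Under Assumption \ref{ass}, the Perron envelope $U:=\sup\{\Phi:\Phi\in\mathcal S_h\}$ is the unique solution of \eqref{eq:flow} attaining the data $h$.

The function $U$ is continuous on $(0,T)\times\Ob$, and it is locally uniformly Lipschitz and locally uniformly semi-concave in $t\in(0,T)$. If $h_0$ is continuous on $\Ob$, then $U$ is continuous on $[0,T)\times\Ob$ and equals $h$ on $\partial_0\Omega_T$. If $h$ and $\psi$ are bounded, so is $U$.
\end{theorem}

The proof in \cite{Sun26} first solves the smooth flow, through boundary second order estimates and a blow-up argument. It then approximates on balls, shows that the envelope is a subsolution, performs balayage, and approximates $g$ and $h_0$ with the help of an obstacle theorem. We use none of these steps. In particular, the theorem on smooth flows \cite[Theorem 1.1]{Sun26} is neither used nor reproved here.

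Instead we replace $\partial_tu$ by $(u_k-u_{k-1})/\tau$ and solve an elliptic equation at each step. The only estimate of substance is
\[
u_{k+1}-2u_k+u_{k-1}\le A/k^2,
\]
with $A$ independent of $\tau$. It follows by induction from the concavity of $H^{1/m}$. Since bounded concave functions are locally Lipschitz, no separate bound on the first time derivative is required.

The limit of the scheme is identified with the envelope by our second result.

\begin{theorem}[Parabolic comparison principle]\label{thm:comparison}
Under Assumption \ref{ass}, let $\Psi$ be a supersolution attaining the data $h$. Then $\Phi\le\Psi$ in $\Omega_T$ for every $\Phi\in\mathcal S_h$.
\end{theorem}

The comparison principle of \cite[Theorem D]{GLZ21} requires $\Psi$ to be semi-concave in time. Those of \cite[Theorem 1.4]{Sun26} and of Kang \cite{Kang25,Kang26}, who treats Monge--Amp\`ere flows with more general measures, require this of both functions. Accordingly, the uniqueness argument in \cite{Sun26} applies to semi-concave solutions. Theorem \ref{thm:comparison} gives uniqueness without that restriction, and we have not found it in the literature even for $m=n$. To prove it, we show that the least Monge--Amp\`ere energy of a plurisubharmonic function lying below $\Psi_t-\Phi_t$ cannot increase with $t$.

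Several ingredients have earlier sources. The implicit scheme is Rothe's method \cite{Ro30,CL71}, which Rubinstein \cite{Ru08} used to discretize the K\"ahler--Ricci flow. Our second difference bound is a discrete estimate of Aronson--B\'enilan type \cite{AB79}. From \cite{GLZ21} we take the use of semi-concavity to pass to the limit in $\partial_tu$, the barrier and mass arguments at $t=0$, and the time shift in Section \ref{sec:comparison}. The energy argument is modeled on the parabolic maximum principle of Krylov and Tso \cite{Kr76,Ts85} and on the variation of the energy of envelopes due to Berman--Boucksom \cite{BB10}. It uses Berman's exponential penalization \cite{Be19}, see also \cite{GLZ19}, and the device of \cite{DK14} of taking Monge--Amp\`ere solutions as barriers for Hessian equations.

\section{Preliminaries and Definitions}

\subsection{Hessian measures}
Functions in $\SH(\Omega)$ are taken, as usual, to be equal to their essential upper limit at every point. An inequality between two of them that holds almost everywhere therefore holds everywhere. We use the following elliptic results.

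\begin{enumerate}[(E1)]
\item \cite[Sections 3 and 5]{KN26}. For locally bounded $u,v\in\SH(\Omega)$, $H(u)$ is a positive Radon measure. It is homogeneous of degree $m$ in $u$ and weakly continuous under locally uniform convergence. Mixed products are positive, so $H(u+v)\ge H(u)+H(v)$. On the set $\{u>v\}$ we have $H(\max(u,v))=H(u)$. If $|u|\le M$ and $K\Subset\Omega$, then $H(u)(K)\le C(K,M)$.

\item \cite[Corollary 6.2]{KN26}. Let $u,v\in\SH(\Omega)$ be locally bounded and let $D\Subset\Omega$ be open. If $H(v)\ge H(u)$ in $D$ and $\limsup_{z\to\partial D}(v-u)\le0$, then $v\le u$ in $D$.

\item \cite[Theorem 8.2 and Proposition 8.1]{KN26}. Given $0\le f\in L^p(\Omega)$ and $\phi\in C^0(\partial\Omega)$, there is a unique $u\in\SH(\Omega)\cap C^0(\Ob)$ with $H(u)=f\,dV$ and $u|_{\partial\Omega}=\phi$. Two such solutions satisfy
\[
\|u_1-u_2\|_\infty\le\|\phi_1-\phi_2\|_\infty+C\|f_1-f_2\|_{L^p}^{1/m}.
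\]
If $f$ is smooth and positive on $\Ob$ and $\phi$ is smooth, then $u$ is smooth \cite[Theorem 1.1]{CP22}.

\item \cite[Section 9]{GN18}. A uniformly bounded sequence in $\SH(\Omega)$ has a subsequence converging in $L^1(\Omega)$ to an element of $\SH(\Omega)$. If such a sequence $u_j$ converges to $u\in\SH(\Omega)$ in $L^1$ and $z_j\to z\in\Omega$, then $\limsup u_j(z_j)\le u(z)$ (Hartogs' lemma).
\end{enumerate}

We fix a ball $B=\{|z|<R\}$ containing $\Ob$. Taking $m=n$, (E3) also applies to the operator $(dd^c\,\cdot)^n$ on $B$, with densities in $L^q(B)$ for any $q>1$.

\begin{lemma}\label{lem:max}
Let $u,v\in\SH(\Omega)$ be locally bounded, with $\limsup_{z\to\partial\Omega}(v-u)\le0$. If $H(v)\ge H(u)$ on $\{v>u\}$, then $v\le u$.
\end{lemma}

\begin{proof}
For all but countably many $\eps>0$, the measure $H(u)$ does not charge $\{v-\eps=u\}$. For such $\eps$, the function $w=\max(u,v-\eps)$ satisfies $H(w)\ge H(u)$ by (E1). It equals $u$ outside a compact subset of $\Omega$, so $w\le u$ by (E2). Let $\eps\to0$.
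\end{proof}

\begin{lemma}\label{lem:solve}
Let $\lambda>0$, $0\le f\in L^p(\Omega)$ and $\phi\in C^0(\partial\Omega)$. There is $u\in\SH(\Omega)\cap C^0(\Ob)$ with $H(u)=e^{\lambda u}f\,dV$ and $u|_{\partial\Omega}=\phi$. The same holds for $(dd^c\,\cdot)^n$ on $B$, with $f\in L^q(B)$, $q>1$.
\end{lemma}

\begin{proof}
Put $M=\|\phi\|_\infty$ and $M'=M+C\|e^{\lambda M}f\|_{L^p}^{1/m}$, with $C$ as in (E3). By (E4), the convex set $\mathcal K=\{v\in\SH(\Omega):-M'\le v\le M\}$ is compact in $L^1(\Omega)$. Send $v\in\mathcal K$ to the solution with density $e^{\lambda v}f$ and boundary values $\phi$. This solution is at most $M$ by Lemma \ref{lem:max} and at least $-M'$ by (E3). By (E3) and dominated convergence, the map $\mathcal K\to\mathcal K$ is continuous. Schauder's theorem gives a fixed point.
\end{proof}

\begin{lemma}\label{lem:concave}
\begin{enumerate}[(i)]
\item If $u_1,u_2$ are solutions as in {\rm(E3)} with densities $f_1,f_2$, then
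\[
H\Big(\frac{u_1+u_2}2\Big)\ge\Big(\frac{f_1^{1/m}+f_2^{1/m}}2\Big)^mdV.
\]
\item There is $c=c(\Omega,\omega)>0$ with the following property. If $\theta\in C^0(\overline B)$ is plurisubharmonic and $(dd^c\theta)^n=G\,dV$ with $G\in L^q(B)$, $q>1$, then $H(\theta)\ge c\,G^{m/n}dV$ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For smooth functions, (i) is the concavity of $\sigma_m^{1/m}$ on the G\aa rding cone \cite{Ga59}, and (ii) is Maclaurin's inequality. In general, approximate the densities in $L^p$ or $L^q$ by smooth positive ones, and the boundary values uniformly by smooth ones. By (E3) the corresponding solutions are smooth and converge uniformly. Both inequalities pass to the limit by (E1).
\end{proof}

\subsection{The Monge--Amp\`ere energy}
Let $\mathcal E$ be the set of plurisubharmonic functions $\theta\in C^0(\overline B)$ that vanish on $\partial B$ and have finite total Monge--Amp\`ere mass. They are non-positive. Set
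\[
E(\theta):=\frac1{n+1}\int_B(-\theta)(dd^c\theta)^n\ge0.
\]
For $\eta,\theta\in\mathcal E$, the energy estimate of \cite{Pe99}, a consequence of integration by parts and the Cauchy--Schwarz inequality, reads
\[
\int_B(-\eta)(dd^c\theta)^n\le(n+1)E(\eta)^{\frac1{n+1}}E(\theta)^{\frac n{n+1}}.
\]
The right-hand side is at most $E(\eta)+nE(\theta)$. Hence
\begin{equation}\label{eq:energy}
E(\theta)\le E(\eta)+\int_B(\eta-\theta)(dd^c\theta)^n.
\end{equation}

\subsection{Slices and barriers}
The measure $dt\wedge H(u)$ is defined by integrating the measures $H(u_t)$ in $t$, and $\partial_tu$ exists almost everywhere by Fubini's theorem. Testing against products $\alpha(t)\chi(z)$, with $\chi$ in a countable dense family, shows that $u$ is a subsolution if and only if
\begin{equation}\label{eq:slice}
H(u_t)\ge e^{\partial_tu(t,\cdot)+\psi(t,\cdot)}g\,dV\qquad\text{for almost every }t.
\end{equation}
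The same applies to supersolutions and solutions.

Let $\rho\le0$ be the solution in (E3) of $H(\rho)=g\,dV$ with zero boundary values. Fix $S<T$. For each $\eps>0$, uniform continuity of $h$ allows us to choose $C_\eps>0$ such that
\[
e^{L-C_\eps}\le\eps^m,\qquad|h(t,\zeta)-h(s,\zeta)|\le\eps+C_\eps|t-s|\quad(s,t\in[0,S],\ \zeta\in\partial\Omega).
\]
Define
\[
\beta_\eps(t):=\eps\rho-\eps-C_\eps t\le0,\qquad\gamma(t):=\inf_{\eps>0}\|\beta_\eps(t)\|_\infty.
\]
Then $\gamma(t)\to0$ as $t\to0^+$. Suppose that $v\in\SH(\Omega)$ is bounded and has boundary values $h(s,\cdot)$. For $s\le t\le S$, the function $W_t:=v+\beta_\eps(t-s)$ has time derivative $-C_\eps$ and satisfies
\begin{equation}\label{eq:barrier}
H(W_t)\ge\eps^mg\,dV\ge e^{-C_\eps+\psi(t,\cdot)}g\,dV,\qquad W_t\le h(t,\cdot)\ \text{ on }\partial\Omega.
\end{equation}

\section{The discrete Hessian flow}

Let $\tau>0$, $t_k:=k\tau$ and $\psi_k:=\psi(t_k,\cdot)$. Put $u_0:=h_0$. As long as $t_k<T$, Lemma \ref{lem:solve} with $\lambda=1/\tau$ provides $u_k\in\SH(\Omega)\cap C^0(\Ob)$, $k\ge1$, such that
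\begin{equation}\label{eq:scheme}
H(u_k)=\exp\Big(\frac{u_k-u_{k-1}}\tau+\psi_k\Big)g\,dV,\qquad u_k|_{\partial\Omega}=h(t_k,\cdot).
\end{equation}
Throughout this section $S<T$ is fixed. Constants may depend on $S$ and the data, but not on $\tau$ or $k$.

\subsection{Bounds from the initial datum}

\begin{lemma}\label{lem:C0}
There is a constant $M$ such that, for $t_k\le S$ and all $\eps>0$,
\begin{equation}\label{eq:C0}
|u_k|\le M,\qquad u_k\ge h_0+\beta_\eps(t_k).
\end{equation}
Moreover, for each $0\le\chi\in C_c^0(\Omega)$ there is a constant $C_\chi$ such that
\begin{equation}\label{eq:mean}
\int_\Omega\chi\,(u_k-h_0)\,g\,dV\le C_\chi t_k\qquad\text{for }t_k\le S.
\end{equation}
\end{lemma}

\begin{proof}
Put $W_k=h_0+\beta_\eps(t_k)$, so that $W_0\le u_0$. Suppose that $W_{k-1}\le u_{k-1}$. On $\{W_k>u_k\}$ we have $u_k-u_{k-1}<W_k-W_{k-1}=-C_\eps\tau$, so $H(u_k)\le H(W_k)$ there by \eqref{eq:barrier}. Lemma \ref{lem:max} gives $W_k\le u_k$. The same lemma gives $u_k\le\max_{\partial\Omega}h(t_k,\cdot)$ for $k\ge1$. Taking $\eps=1$ produces $M$.

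Since $x\le e^x$, equation \eqref{eq:scheme} and (E1) give
\[
\int_\Omega\chi\,\frac{u_k-u_{k-1}}\tau\,g\,dV\le e^L\int_\Omega\chi\,H(u_k)\le C_\chi.
\]
Summing over $k$ proves \eqref{eq:mean}.
\end{proof}

\subsection{The semi-concavity estimate}

\begin{proposition}\label{prop:second}
There is a constant $A$ such that
\[
D_k:=u_{k+1}-2u_k+u_{k-1}\le\frac A{k^2}\qquad\text{whenever }k\ge1\text{ and }t_{k+1}\le S.
\]
\end{proposition}

\begin{proof}
Choose $A>0$ so large that
\begin{equation}\label{eq:A}
A\ge\max\{4M,\,2L,\,2LS^2\},\qquad\frac{6S}A+\frac{LS^4}{A^2}\le\frac1{8m}.
\end{equation}
The case $k=1$ holds because $D_1\le4M$. Let $k\ge2$ and assume that $D_{k-1}\le A/(k-1)^2$. We apply Lemma \ref{lem:max} to $u_k$ and
\[
v:=\frac{u_{k+1}+u_{k-1}}2-\frac A{2k^2},\qquad\text{for which}\quad v-u_k=\frac12\Big(D_k-\frac A{k^2}\Big).
\]
On $\partial\Omega$, concavity of $h+L\log t$ gives $D_k\le-L\log(1-k^{-2})\le2L/k^2$. Hence $v\le u_k$ there.

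For $j\ge1$ write $H(u_j)=e^{m\alpha_j}g\,dV$, where $m\alpha_j=(u_j-u_{j-1})/\tau+\psi_j$. Thus
\[
m(\alpha_{j+1}-\alpha_j)=D_j/\tau+\psi_{j+1}-\psi_j.
\]
Put $\sigma:=A/(k^2\tau)$ and define functions $x,y$ on $\Omega$ by
\[
mx=\sigma+\psi_{k+1}-\psi_k,\qquad my=\frac{k^2}{(k-1)^2}\,\sigma+\psi_k-\psi_{k-1}.
\]
On $\{v>u_k\}$ we have $\alpha_{k+1}-\alpha_k>x$, and by induction $\alpha_k-\alpha_{k-1}\le y$. On this set, Lemma \ref{lem:concave}(i) therefore gives
\[
H(v)\ge\Big(\frac{e^{\alpha_{k+1}}+e^{\alpha_{k-1}}}2\Big)^mg\,dV\ge\Big(\frac{e^x+e^{-y}}2\Big)^mH(u_k).
\]

It remains to check that $e^x+e^{-y}\ge2$. By the definition of $\sigma$,
\[
\tau=\frac{\sigma t_k^2}A\le\frac{\sigma S^2}A,\qquad\frac1k=\frac{\sigma t_k}A\le\frac{\sigma S}A.
\]
Also $k^2/(k-1)^2-1\le6/k$ for $k\ge2$. The hypotheses on $\psi$ and \eqref{eq:A} now yield
\[
mx\ge\sigma-L\tau\ge\frac\sigma2,\qquad m(y-x)\le\frac{6\sigma}k+L\tau^2\le\frac{\sigma^2}{8m}.
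\]
So $x\ge0$ and $y-x\le x^2/2$. Consequently
\[
e^x+e^{-y}\ge\Big(1+x+\frac{x^2}2\Big)+(1-y)\ge2.
\]
Lemma \ref{lem:max} gives $v\le u_k$, which completes the induction.
\end{proof}

\section{The parabolic comparison principle}\label{sec:comparison}

We first work on a time interval where the Lipschitz bounds are uniform.

\begin{proposition}\label{prop:comparison}
Let $0<a<b<T$. Let $\Phi,\Psi$ be functions on $[a,b]\times\Omega$ which are Lipschitz in $t$, uniformly in $z$, and have locally bounded slices in $\SH(\Omega)$. Suppose that $\Phi$ is a subsolution and $\Psi$ is a supersolution on $(a,b)\times\Omega$, that $\Phi_a\le\Psi_a$, and that
\[
\limsup_{z\to\partial\Omega}(\Phi_t-\Psi_t)\le0\qquad\text{for every }t\in[a,b].
\]
Then $\Phi\le\Psi$.
\end{proposition}

\begin{proof}
Set $w:=\Psi-\Phi$. Since $w_a\ge0$ and $w$ is uniformly Lipschitz in $t$, it is bounded below. Define
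\[
\Lambda(t):=\inf\{E(\eta):\eta\in\mathcal E,\ \eta\le w_t\text{ in }\Omega\}.
\]
Large multiples of $\rho_B:=|z|^2-R^2$ are competitors, so $0\le\Lambda<\infty$. Also $\Lambda(a)=0$.

Let $I\subset(a,b)$ be the set of times at which $\partial_t\Phi$ and $\partial_t\Psi$ exist for almost every $z$, and \eqref{eq:slice} holds for $\Phi$ and its reverse holds for $\Psi$. This set has full measure. Where $\partial_tw\le0$ we have $e^{\partial_t\Psi}\le e^{\partial_t\Phi}$, and elsewhere $e^{\partial_t\Psi+\psi}$ is bounded. Hence there is a constant $C$ such that, for all $t\in I$,
\begin{equation}\label{eq:defect}
H(\Psi_t)\le H(\Phi_t)+c\,G_t^{m/n}dV,\qquad G_t:=C\,g^{n/m}\,\mathbf 1_{\{\partial_tw(t,\cdot)>0\}}.
\end{equation}
Here $c$ is the constant of Lemma \ref{lem:concave}(ii). Extended by zero, $G_t$ lies in $L^q(B)$ with $q=pm/n>1$.

\step{Step 1: An energy inequality.} We claim that
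\begin{equation}\label{eq:key}
\Lambda(t)\le\Lambda(s)+\int_\Omega(w_s-w_t)_+\,G_t\,dV\qquad\text{for }t\in I,\ s\in[a,b].
\end{equation}
Given $\lambda>0$, Lemma \ref{lem:solve} provides $\theta\in\mathcal E$ with
\[
(dd^c\theta)^n=e^{\lambda(\theta-w_t)}G_t\,dV,
\]
where the right-hand side is zero outside $\Omega$. On $\{\theta>w_t\}=\{\Phi_t+\theta>\Psi_t\}$ this density is at least $G_t$. By Lemma \ref{lem:concave}(ii) and \eqref{eq:defect}, we have on that set
\[
H(\Phi_t+\theta)\ge H(\Phi_t)+H(\theta)\ge H(\Psi_t).
\]
As $\theta\le0$, Lemma \ref{lem:max} applies and gives $\theta\le w_t$. It follows that $\Lambda(t)\le E(\theta)$ and $(dd^c\theta)^n\le G_t\,dV$.

Let $\eta$ be any competitor for $\Lambda(s)$. In $\Omega$ we have $\eta-\theta\le(w_s-w_t)_++(w_t-\theta)$. Using \eqref{eq:energy} and the inequality $xe^{-\lambda x}\le1/\lambda$, we obtain
\[
\Lambda(t)\le E(\theta)\le E(\eta)+\int_\Omega(w_s-w_t)_+\,G_t\,dV+\frac1\lambda\int_\Omega G_t\,dV.
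\]
Letting $\lambda\to\infty$ and taking the infimum over $\eta$ proves \eqref{eq:key}.

\step{Step 2: The energy vanishes.} By \eqref{eq:key}, $\Lambda(t)\le\Lambda(s)+C'|t-s|$ for $t\in I$ and $s\in[a,b]$. So $\Lambda|_I$ extends to a Lipschitz function $\widetilde\Lambda\ge0$ on $[a,b]$. Taking $s=a$ shows that $\widetilde\Lambda(a)=0$.

Fix $t\in I$ and let $s\nearrow t$ within $I$. Wherever $G_t\ne0$ we have $\partial_tw>0$, so the uniformly bounded quotient $(w_s-w_t)_+/(t-s)$ tends to zero. By dominated convergence, \eqref{eq:key} gives $\widetilde\Lambda(t)-\widetilde\Lambda(s)\le o(t-s)$. Thus $\widetilde\Lambda'\le0$ almost everywhere, and $\Lambda=0$ on $I$.

\step{Step 3: Conclusion.} Let $t\in I$ and let $\eta$ be a competitor for $\Lambda(t)$. Apply \eqref{eq:energy} with $\theta=\delta\rho_B$, $\delta>0$, for which $(dd^c\theta)^n=c_n\delta^ndV$. Since $\eta\le0$ in $B$ and $\eta\le w_t$ in $\Omega$,
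\[
0\le E(\eta)+c_n\delta^n\Big(\int_\Omega\min(w_t,0)\,dV+\delta\int_B|\rho_B|\,dV\Big).
\]
Take the infimum over $\eta$, divide by $\delta^n$, and let $\delta\to0$. We find that $\Phi_t\le\Psi_t$ almost everywhere, hence everywhere. Continuity in $t$ extends this from $I$ to $[a,b]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Fix $S<T$. By \eqref{eq:barrier} and Proposition \ref{prop:comparison},
\[
\Psi_t\ge\Psi_s+\beta_\eps(t-s)\qquad\text{for }0<s<t\le S.
\]
Let $s\to0$. By \eqref{eq:initial}, $\Psi_t\ge h_0+\beta_\eps(t)$ almost everywhere, hence everywhere. Therefore $\Psi_t\ge h_0-\gamma(t)$.

For almost every $r$, the measure $H(\Psi_r)$ is dominated by a multiple of $g\,dV$, so it has an $L^p$ density. By Lemma \ref{lem:max}, $\Psi_r$ is then the solution given by (E3), and so it is continuous on $\Ob$. Given $\delta>0$, choose such an $r<\min(\delta,S/2)$, small enough that $\gamma(r)<\delta$, $Lr\le\delta$, and
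\[
|h(t,\cdot)-h(t',\cdot)|\le\delta\ \text{ on }\partial\Omega\qquad\text{for }t,t'\in[0,S],\ |t-t'|\le r.
\]
In particular, $\Psi_r+\delta>h_0$ on $\Ob$.

There is $s\in(0,r)$ with $\Phi_s\le\Psi_r+\delta$. Otherwise we could find $s_j\to0$ and $z_j\to z\in\Ob$ with $\Phi(s_j,z_j)>\Psi_r(z_j)+\delta$. Since $\Phi\in\mathcal S_h$, this would give $h_0(z)\ge\Psi_r(z)+\delta$, a contradiction.

For $s\le t\le S-r$, put
\[
\widetilde\Psi_t:=\Psi_{t+r-s}+\delta(1+t).
\]
This is a supersolution, because $\psi(t+r-s,\cdot)\le\psi(t,\cdot)+\delta$. Its lateral boundary values are at least $h$, and $\widetilde\Psi_s\ge\Phi_s$. Proposition \ref{prop:comparison} gives $\Phi\le\widetilde\Psi$ on $[s,S-r]\times\Omega$. Let $\delta\to0$, so that $r,s\to0$, and then let $S\to T$.
\end{proof}

\section{Existence of Global Pluripotential Solutions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u^\tau(t,z)$ be the function which equals $u_k(z)$ at $t=t_k$ and is affine in $t$ between consecutive nodes. Its slices lie in $\SH(\Omega)$, and they are continuous on $\Ob$ for $t\ge\tau$.

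\step{Step 1: Compactness.} Fix $S<T$. For $k\ge2$, the second difference of $\log t_k$ is $\log(1-k^{-2})\le-k^{-2}$. Let $\ell^\tau$ be the piecewise affine interpolation of $\log t$ at the nodes $t_k$, $k\ge1$. By Proposition \ref{prop:second},
\begin{equation}\label{eq:concave}
t\longmapsto u^\tau(t,z)+A\ell^\tau(t)\quad\text{is concave on }[\tau,S-\tau].
\end{equation}
As $\tau\to0$, $\ell^\tau$ and its left derivative converge locally uniformly to $\log t$ and $1/t$. Moreover $|u^\tau|\le M$ on $[0,S-\tau]\times\Omega$. Since $S$ is arbitrary, $u^\tau$ is Lipschitz in $t$ on each compact subinterval of $(0,T)$, uniformly in $z$ and in small $\tau$.

By (E4) and a diagonal argument, there is a sequence $\tau\to0$ along which $u^\tau_t$ converges almost everywhere in $\Omega$ for every rational $t\in(0,T)$. From now on $\tau$ runs through this sequence. By the Lipschitz bound, there is a Borel set $\Omega'\subset\Omega$ of full measure such that $u^\tau$ converges pointwise on $(0,T)\times\Omega'$. Call the limit $u$.

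When concave functions of one variable converge pointwise, their left derivatives converge wherever the limit is differentiable. So by \eqref{eq:concave} and Fubini's theorem, for almost every $t$,
\begin{equation}\label{eq:dot}
\partial_t^-u^\tau(t,\cdot)\longrightarrow\partial_tu(t,\cdot)\quad\text{boundedly and almost everywhere in }\Omega.
\end{equation}

\step{Step 2: The equation and time regularity.} Fix a time $t$ satisfying \eqref{eq:dot}, and let $k=k(\tau)$ be such that $t_{k-1}<t\le t_k$. The density of $H(u_k)$ is
\[
\exp\big(\partial_t^-u^\tau(t,\cdot)+\psi(t_k,\cdot)\big)\,g.
\]
It converges in $L^p$ to $e^{\partial_tu(t,\cdot)+\psi(t,\cdot)}g$, and the boundary values $h(t_k,\cdot)$ converge uniformly to $h(t,\cdot)$. By (E3), $u_k$ converges uniformly on $\Ob$ to the solution of the Dirichlet problem with these limiting data. So does $u^\tau_t$, because $|u^\tau_t-u_k|=O(\tau)$.

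Such times are dense, so the Lipschitz bound shows that $u^\tau$ converges locally uniformly on $(0,T)\times\Ob$. The limit extends $u$, and we denote it by the same letter. It is a continuous parabolic $m$-potential, equal to $h$ on $(0,T)\times\partial\Omega$. It satisfies \eqref{eq:slice} with equality, so it is a solution. By \eqref{eq:concave}, $u+A\log t$ is concave in $t\in(0,S)$, with $A=A(S)$ independent of $z$. This is the asserted semi-concavity.

\step{Step 3: The initial slice.} Fix $S<T$ again. The estimates of Lemma \ref{lem:C0} are affine in $t_k$, so they pass to $u^\tau$ and then to $u$. For $0<t<S$ and $0\le\chi\in C_c^0(\Omega)$ we obtain
\begin{equation}\label{eq:zero}
|u_t|\le M,\qquad u_t\ge h_0-\gamma(t),\qquad\int_\Omega\chi\,(u_t-h_0)\,g\,dV\le C_\chi t.
\end{equation}
Therefore
\[
\int_\Omega\chi\,|u_t-h_0|\,g\,dV\le C_\chi t+2\gamma(t)\int_\Omega\chi g\,dV\longrightarrow0\qquad\text{as }t\to0.
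\]
Since $g>0$ almost everywhere, $u_t\to h_0$ in Lebesgue measure. The functions are uniformly bounded, so \eqref{eq:initial} holds.

Let $P$ be the solution in (E3) of $H(P)=0$ with boundary values $h(0,\cdot)$. By \eqref{eq:zero} and Lemma \ref{lem:max},
\[
h_0-\gamma(t)\le u_t\le P+\max_{\partial\Omega}|h(t,\cdot)-h(0,\cdot)|.
\]
This proves \eqref{eq:lateral} for $s=0$, and Step 2 covers $s>0$. Thus $u$ attains the data $h$.

\step{Step 4: The envelope and uniqueness.} Let $\Psi$ be any solution attaining the data $h$. By \eqref{eq:initial} and Hartogs' lemma, the upper limit of $\Psi$ at $(0,z)$, $z\in\Omega$, is at most $h_0(z)$. Together with \eqref{eq:lateral}, this shows that $\Psi\in\mathcal S_h$. By Theorem \ref{thm:comparison}, $\Psi$ dominates every element of $\mathcal S_h$. Hence $\Psi=U$. This proves uniqueness, and taking $\Psi=u$ gives $U=u$.

If $h_0$ is continuous, then $U\in\mathcal S_h$ and $U_t\ge h_0-\gamma(t)$ show that $U$ extends continuously to $\{0\}\times\Ob$ with value $h_0$. Finally, if $h$ and $\psi$ are bounded, the time-independent function $e^{(\sup\psi)/m}\rho-\sup|h|$ belongs to $\mathcal S_h$. It bounds $U$ from below, and $U\le\sup h$ by Lemma \ref{lem:max}.
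\end{proof}

\begin{remark}
By uniqueness, the whole family $u^\tau$ converges to $U$ as $\tau\to0$, locally uniformly on $(0,T)\times\Ob$. The proof of Theorem \ref{thm:comparison} does not use the semi-concavity of $h$, the semi-convexity of $\psi$ or the strict positivity of $g$. It does use that $\Omega$ lies in a ball of $\mathbb C^n$, where the Monge--Amp\`ere energy is available whatever the torsion of $\omega$. An extension to general Hermitian manifolds would need a substitute for this energy.
\end{remark}

\end{document}
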